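\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ini}{in}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sh}{\widehat{\Sigma}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Real tropicalization and sumsets of the support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the real tropicalization of a set $S \subseteq \R^n_{>0}$ defined by signomial equations and inequalities, with no assumption on the coefficients. If the exponent vectors lie in a set $A$ of cardinality $N$, then whether $w$ belongs to $\Trop(S)$ depends only on the way in which $w$ orders the $d$-fold sumset of $A$, where $d = 2^{O(N^2)}$ is explicit. The number $d$ is independent of the exponents, the coefficients and the number of inequalities, and it must grow at least exponentially in $N$. We obtain an explicit finite list of inequalities whose negative normal cones cut out $\Trop(S)$, and analogous structure results for valued coefficients and for complex varieties. We also show that Telek's actual negative normal cone equals the real tropicalization for any number of strict inequalities with generic coefficients.
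\end{abstract}

\maketitle

\section{Introduction}

Semi-algebraic sets that arise in applications are often given by sparse polynomials, whose degrees say little about the geometry of the set. It is then natural to look for descriptions that involve only the monomials that occur. In this paper we give such a description of the behavior of the set at the boundary of the positive orthant.

This behavior is recorded by the \emph{real tropicalization}
\[ \Trop(S) := \lim_{t \to \infty} \Log_t(S), \qquad S \subseteq \R^n_{>0}, \]
the real counterpart of Bergman's logarithmic limit set \cite{Bergman}. Alessandrini \cite{Ale} proved that it is polyhedral if $S$ is semi-algebraic. For a polynomial $f$, let $\mathcal{N}_f^-$ be the union of the outer normal cones of those faces of the Newton polytope that contain an exponent vector with negative coefficient. By the Fundamental Theorem of Jell, Scheiderer and Yu \cite[Theorem 6.9]{JSY},
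\begin{equation}\label{Eq_Fund}
\Trop(S) = \bigcap_{f \leq 0 \text{ on } S} \mathcal{N}_f^-,
\end{equation}
and finitely many $f$ suffice. Baldi and Telek \cite[Theorem A]{BT} recently extended this to polynomially bounded o-minimal structures, and hence to \emph{signomials}, whose exponents are real. They also characterized $\Trop(S)$ by initial degenerations. These theorems do not say which $f$ are needed in \eqref{Eq_Fund}, and the lack of an algorithm that finds them is pointed out in \cite{Telek}.

Descriptions in terms of the defining polynomials have been obtained under additional hypotheses, such as regularity \cite{AGS} or multiplicity one \cite{RT}. For a general set $S = \{f_1 < 0, \dots, f_k < 0\}$, Telek \cite[Theorem 3.3]{Telek} proved
\begin{equation}\label{Eq_Telek}
\inte\Big( \bigcap_{i=1}^k \mathcal{N}^-_{f_i} \Big) \subseteq \Sigma(f_1, \dots, f_k) \subseteq \Trop(S) \subseteq \bigcap_{i=1}^k \mathcal{N}^-_{f_i},
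\end{equation}
where $\Sigma(f_1, \dots, f_k)$ is the actual negative normal cone (see Section \ref{Sec_Prelim}). He showed that the middle inclusion is an equality if $k = 1$ and the coefficients are generic. He also gave an example in which all three inclusions are strict and $\Trop(S)$ is not a union of normal cones of the Newton polytope.

The main result of this paper, Theorem \ref{Thm_Main}, replaces \eqref{Eq_Telek} by an equality that holds for all coefficients. Let $S \neq \emptyset$ be any Boolean combination of signomial inequalities with exponent vectors in a set $A \subseteq \R^n$ of cardinality $N$. Put
\begin{equation}\label{Eq_d}
d = d(N) := 2^{8N^2}(16N)^{15N},
\end{equation}
and write $dA$ for the set of sums of $d$ elements of $A$. We show that $\Trop(S)$ is a union of cones of the fan $\F_d(A)$ cut out by the hyperplanes $\alpha^\perp$, $\alpha \in dA - dA$, and that
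\begin{equation}\label{Eq_Exact}
\Trop(S) = \Big\{ w \in \R^n \;\Big|\; \inf_S h_w = 0 \Big\}, \qquad h_w(x) := \sum_{\alpha \in dA - dA, \ \alpha \cdot w < 0} x^\alpha .
\end{equation}
There are finitely many signomials $h_w$, and they depend only on $A$. The inequalities $h_w \geq \inf_S h_w$ suffice in \eqref{Eq_Fund}, which for polynomials gives the missing algorithm (Corollary \ref{Cor_Basis}). The same fan governs complex tropical varieties (Corollary \ref{Cor_Complex}) and, locally, tropicalizations with non-trivially valued coefficients (Corollary \ref{Cor_Valued}).

No number smaller than $3^{\lfloor N/3 \rfloor - 1}$ can replace $d(N)$ (Example \ref{Ex_Lower}). We do not close the gap between this lower bound and \eqref{Eq_d}. The quadratic exponent in \eqref{Eq_d} comes only from Khovanskii's bound \cite{Kho}, which enters in Lemma \ref{Lemma_Count}.

The idea of bounding exponents by counting solutions of Pfaffian systems is due to Gabrielov \cite{Gab}, who applied it to \L{}ojasiewicz inequalities. Related effective preparation theorems are proved in \cite{BCN}. Real exponents cannot themselves be bounded, so we bound integer relations among the numbers $\mu \cdot w$, $\mu \in A$. We find these relations one at a time, by degenerating sets of critical points to algebraic subvarieties of a torus.

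Finally, we settle the generic case for every $k$. In Theorem \ref{Thm_Generic} we replace the right-hand side of \eqref{Eq_Telek} by a cone $\Sh(f_1, \dots, f_k)$ contained in it. We show that $\Sigma$ and $\Sh$ are the smallest and the largest tropicalization that occur under small perturbations of the coefficients, and that $\Sigma = \Trop(S) = \Sh$ outside a closed set of coefficients of measure zero.

\subsection*{Notation}
We write $v \cdot w$ for $\sum_i v_iw_i$, $v \ast w$ for the vector with entries $v_iw_i$, $|v|$ for the Euclidean norm and $|v|_1$ for the $1$-norm. The maps $\exp$, $\Log_t$ and $\Log = \Log_e$ act coordinate-wise, and $t^v = (t^{v_1}, \dots, t^{v_n})$. The indicator function of a set $E$ is $1_E$.

\section{Faces, sumsets and a bound on roots}\label{Sec_Prelim}

Let $f = \sum_{\mu \in \sigma(f)} c_\mu x^\mu$ be a signomial on $\R^n_{>0}$, with finite support $\sigma(f) \subseteq \R^n$ and non-zero real coefficients. For $v \in \R^n$, let $f_v$ be the sum of the terms for which $\mu \cdot v$ is maximal. This is the restriction of $f$ to the face of the Newton polytope $\NP(f)$ with outer normal vector $v$. The \emph{negative normal cone} $\mathcal{N}_f^-$ is the closed set of all $v$ such that $f_v$ has a negative coefficient. For a tuple $\mathbf{f} = (f_1, \dots, f_k)$, put $S(\mathbf{f}) := \{f_1 < 0, \dots, f_k < 0\}$ and
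\begin{align*}
\Sigma(\mathbf{f}) &:= \{ v \in \R^n \mid \text{there is } x \in \R^n_{>0} \text{ with } f_{i,v}(x) < 0 \text{ for all } i \}, \\
\Sigma_0(\mathbf{f}) &:= \{ v \in \R^n \mid \text{there is } x \in \R^n_{>0} \text{ with } f_{i,v}(x) \leq 0 \text{ for all } i \}.
\end{align*}
Both sets are unions of relative interiors of cones in the common refinement of the normal fans of the $\NP(f_i)$. The first is the \emph{actual negative normal cone}, and it is closed \cite[Proposition 2.2]{Telek}. We denote the closure of the second by $\Sh(\mathbf{f})$.

For a finite set $A \subseteq \R^n$ and an integer $d \geq 1$, we have
\begin{equation}\label{Eq_Sumset}
dA - dA = \Big\{ \sum_{\mu \in A} m_\mu \mu \;\Big|\; m \in \Z^A, \ \sum_\mu m_\mu = 0, \ |m|_1 \leq 2d \Big\}.
\end{equation}
Two vectors $v, w$ lie in the same \emph{cell} if $\alpha \cdot v$ and $\alpha \cdot w$ have the same sign in $\{-,0,+\}$ for all $\alpha \in dA - dA$. The closures of the cells are the cones of a complete fan $\F_d(A)$. Already $\F_1(A)$ refines the normal fan of every polytope with vertices in $A$.

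\medskip

We use two o-minimal structures: $\R_{\mathrm{an},\exp}$, generated by the restricted analytic functions and the exponential function \cite{DM}, and its reduct $\R_{\mathrm{an}}^{\R}$, generated by the restricted analytic functions and the real powers \cite{Miller}. Both have definable choice, and a definable function of one variable is eventually $C^1$ and monotone \cite{Dries}. Let $\K$ be the field of germs at $\tau = +\infty$ of functions definable in $\R_{\mathrm{an}}^{\R}$. It is an elementary extension of $\R_{\mathrm{an}}^{\R}$, and a first-order statement about germs holds in $\K$ if and only if it holds for all large $\tau$. By \cite{Miller}, every non-zero germ is asymptotic to $c\tau^v$ for some real numbers $c \neq 0$ and $v$.

\medskip

Let $H \subseteq \R^N$ be a rational linear subspace of dimension $r$. We denote by $p_I(H)$ the $r \times r$ minors of a basis of $H \cap \Z^N$. The \emph{height}
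\[ \hgt(H) := \Big( \sum_I p_I(H)^2 \Big)^{1/2} \]
is the covolume of this lattice, with $\hgt(0) = 1$. It satisfies $\hgt(H^\perp) = \hgt(H)$ \cite{Schmidt}. We write $H_\C$ for the complex span of $H$, and $T_H := \exp(H_\C) \subseteq (\C^*)^N$ for the corresponding algebraic subtorus.

\begin{lemma}\label{Lemma_Lattice}
Let $H \subseteq \R^N$ be a rational subspace.
\begin{itemize}
\item[(i)] At most $(N+1)^N \hgt(H)$ distinct translates $H + m$, $m \in \Z^N$, meet $[-\frac12, \frac12]^N$.
\item[(ii)] Let $H' \subsetneq H$ be a rational subspace with $\hgt(H') \leq K \hgt(H)$, where $K \geq 1$. Then there is $m \in \Z^N$ orthogonal to $H'$ whose orthogonal projection to $H$ is non-zero and has length at most $\sqrt{N} K$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we may assume $r = \dim H < N$. Choose $I$ such that $|p_I(H)|$ is maximal, and let $J$ be its complement. By Cramer's rule, $H$ is the graph of a linear map $\R^I \to \R^J$ whose matrix has entries in $[-1,1]$. A translate that meets the cube therefore meets $\R^J$ in a point whose coordinates have absolute value at most $(r+1)/2$. This point lies in the group $(H + \Z^N) \cap \R^J$, which contains $\Z^J$ with index $|p_I(H)|$. There are at most $(r+2)^{N-r} |p_I(H)|$ such points.

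For (ii), the orthogonal projection of $H'^\perp \cap \Z^N$ to $H$ is a lattice of some rank $c \geq 1$ and covolume $\hgt(H'^\perp)/\hgt(H^\perp) \leq K$. By Minkowski's theorem, it contains a non-zero vector of length at most $\sqrt{c}\, K^{1/c}$.
\end{proof}

We need the following theorem of Khovanskii \cite[\S 1.4]{Kho}. Consider $s$ equations in $x \in \R^s$, given by polynomials of degrees $\beta_1, \dots, \beta_s$ in $x$, in $l$ functions $\exp(a_j \cdot x)$, and in $p$ pairs of functions $\sin(b_j \cdot x)$, $\cos(b_j \cdot x)$. Then the number of non-degenerate solutions with $|b_j \cdot x| < \pi/2$ for all $j$ is at most
\begin{equation}\label{Eq_Kho}
\beta_1 \cdots \beta_s \, (\beta_1 + \dots + \beta_s + p + 1)^{p + l} \, 2^{p + (p+l)(p+l-1)/2}.
\end{equation}

We say that a complex analytic set of pure dimension $\ell$ \emph{has at most $K$ sheets} if, for every coordinate projection to $\C^\ell$, almost every fiber has at most $K$ points. Rescaling the coordinates preserves this property.

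Fix a matrix $B \in \C^{N \times q}$ with $0 \leq q \leq 2N$, and let $\overline{B}$ be its complex conjugate. Choose $\rho_0 > 0$ such that all entries of $Bu$ and $\overline{B}u$ have modulus less than $1$ whenever $u \in \C^q$ and $|u| < \rho_0$. Put
\[ K_0 := 2^{8N^2}(16N)^{14N}, \qquad K_1 := (N+1)^N K_0. \]

\begin{lemma}\label{Lemma_Count}
Let $H \subseteq \R^N$ be a rational subspace of dimension $r \geq 2$. Let $\Psi(z,u)$ be a function on $T_H \times \C^q$ given by a polynomial of degree at most $2$ in $u$ and of degree at most $2N$ in the $2N$ functions $z_j e^{(Bu)_j}$, $z_j e^{(\overline{B}u)_j}$. Let $W^\circ$ be the set of solutions of
\begin{equation}\label{Eq_Crit}
\Psi = \partial_{u_1}\Psi = \dots = \partial_{u_q}\Psi = 0
\end{equation}
in $T_H \times \{|u| < \rho_0\}$ at which the Jacobian has rank $q+1$, and let $W$ be its closure in $T_H \times \{|u| < \rho_0\}$. If $W \neq \emptyset$, then $W$ is analytic of pure dimension $r-1$ and has at most $K_1 \hgt(H)$ sheets.
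\end{lemma}

\begin{proof}
The set $W$ is the union of those irreducible components of the solution set that meet $W^\circ$. So it is analytic of pure dimension $r-1$, and $W \setminus W^\circ$ has smaller dimension. Fix a coordinate projection $\varpi$ to $\C^{r-1}$. By Sard's theorem, for almost every $c$, all points of $W \cap \varpi^{-1}(c)$ are non-degenerate solutions of \eqref{Eq_Crit} together with $\varpi = c$.

Write $z = \exp(\eta)$ with $\operatorname{Im} \eta \in (-\pi, \pi]^N$. By Lemma \ref{Lemma_Lattice}(i), $\eta$ lies in one of at most $(N+1)^N \hgt(H)$ affine spaces $H_\C + 2\pi i m$. We show that each of them contributes at most $K_0$ solutions.

The condition $\varpi = c$ prescribes $r-1$ coordinates of $(\eta, u)$. If there is a non-degenerate solution, these conditions are independent and leave an affine space of complex dimension $q+1$. We take this solution as the origin. On that space, each of the $2N$ functions in the statement is a constant multiple of $e^{\zeta}$ for a linear form $\zeta$, and $|\operatorname{Im} \zeta| < 2\pi + 2 < 3\pi$ at the solutions to be counted. Substitute
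\[ e^\zeta = e^{\operatorname{Re} \zeta} \big( \cos(\tfrac16 \operatorname{Im} \zeta) + i \sin(\tfrac16 \operatorname{Im} \zeta) \big)^6 \]
in \eqref{Eq_Crit} and take real and imaginary parts. This gives $2q + 2 \leq 6N$ real equations of degree at most $14N + 2 \leq 16N$, whose solutions under consideration are still non-degenerate. With $p = l = 2N$, the bound \eqref{Eq_Kho} is at most
\[ (16N)^{6N} (96N^2 + 2N + 1)^{4N} \, 2^{8N^2} \leq K_0. \qedhere \]
\end{proof}

The last lemma of this section turns a bound on sheets into a bound on heights. It rests on three classical facts about analytic sets of pure dimension $\ell$, due to Bishop \cite{Bishop} and Stoll \cite{Stoll}; see also \cite[Chapters 3 and 4]{Chirka}.
\begin{itemize}
\item[(a)] A sequence of such sets with locally uniformly bounded volumes has a subsequence that converges, as currents, to a positive holomorphic $\ell$-chain. The support of this chain contains all limit points of the subsequence.
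\item[(b)] If such a set is closed in the complement of a hypersurface and has locally finite volume near the hypersurface, then its closure is analytic.
\item[(c)] If such a set is closed in $\C^M$ and has volume $O(R^{2\ell})$ in the ball of radius $R$, then it is algebraic.
\end{itemize}

\begin{lemma}\label{Lemma_Limit}
Let $H \subseteq \R^N$ be a rational subspace, $a \in H \setminus \{0\}$, $\ell \geq 1$ and $R_\nu \to \infty$. Let $W_\nu$ be closed analytic subsets of $T_H \times \{u \in \C^q \mid |u| < R_\nu\}$ of pure dimension $\ell$ with at most $K$ sheets. Assume that $\dist\big((\exp(ja), 0), W_\nu\big) \to 0$ for every $j \in \mathbb{N}$. Then $a$ lies in a rational subspace $H' \subseteq H$ with
\[ \dim H' \leq \ell, \qquad \hgt(H') \leq 2^{N/2} K. \]
\end{lemma}

\begin{proof}
By Wirtinger's formula, the volume of an analytic set is the sum of the volumes of its coordinate projections to $\C^\ell$, counted with multiplicity. So $W_\nu$ has volume at most $\binom{N+q}{\ell} K (\pi R^2)^\ell$ in the polydisc of radius $R$. By (a) and a diagonal argument, a subsequence converges to a positive holomorphic chain on $(\C^*)^N \times \C^q$. Its support lies in $T_H \times \C^q$, contains the points $(\exp(ja), 0)$, and satisfies the same volume bound. By (b) and (c), the support is algebraic. Let $X$ be an irreducible component of it that contains infinitely many of these points.

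Let $\varpi$ be a coordinate projection to $\C^\ell$. For continuous compactly supported functions $0 \leq \chi \leq 1$ on $(\C^*)^N \times \C^q$ and $\varphi \geq 0$ on $\C^\ell$, we have
\[ \int_X \chi \, \varpi^*(\varphi \, dV) \leq \lim_\nu \int_{W_\nu} \chi \, \varpi^*(\varphi \, dV) \leq K \int_{\C^\ell} \varphi \, dV. \]
Letting $\chi$ increase to $1$, we see that $\varpi|_X$ has degree at most $K$ whenever it is dominant.

Let $Y \subseteq T_H$ be the Zariski closure of the projection of $X$, so that $1 \leq \dim Y \leq \ell$. If some coordinates $z_I$ form a transcendence basis of $\C(Y)$, we can extend them by coordinates $u_J$ to a transcendence basis of $\C(X)$. Then
\begin{equation}\label{Eq_Degree}
[\C(Y) : \C(z_I)] = [\C(Y)(u_J) : \C(z_I, u_J)] \leq [\C(X) : \C(z_I, u_J)] \leq K.
\end{equation}

A Laurent polynomial that vanishes on $Y$ vanishes at $\exp(ja)$ for arbitrarily large $j$, so it cannot have a unique term of maximal $a$-weight. Hence $a$ lies in the tropical variety of $Y$, taken with the max-convention. This tropical variety is contained in $H$, and it is the support of a rational fan of pure dimension $\dim Y$ \cite[Theorem 3.3.5]{MS}. Let $H'$ be the span of a maximal cone $C$ that contains $a$.

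Suppose that $p_I(H') \neq 0$. Then the image of $C$ in $\R^I$ is full-dimensional, so $z_I \colon Y \to (\C^*)^I$ is dominant. By the Sturmfels--Tevelev formula \cite[Theorem 1.1]{ST}, its degree is a sum over the maximal cones lying above a generic point of $\R^I$. Each cone contributes its multiplicity times the index in $\Z^I$ of the image of its lattice. For $C$ this index is $|p_I(H')|$. Thus \eqref{Eq_Degree} gives $|p_I(H')| \leq K$ for all $I$, and there are at most $2^N$ sets $I$.
\end{proof}

\section{Real tropicalization}\label{Sec_Trop}

In this section we prove \eqref{Eq_Exact}, derive its consequences, and then turn to generic coefficients. Recall from \cite[Proposition 2.2]{Ale} that $\Trop(S)$ is closed, and that $w \in \Trop(S)$ if and only if
\begin{equation}\label{Eq_Seq}
\Log_{t_\nu}(x_\nu) \to w \qquad \text{for some } x_\nu \in S \text{ and } t_\nu \to \infty.
\end{equation}

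We first treat the $N$ monomials as independent coordinates, so that signomial inequalities become linear. To cover all our applications at once, we allow complex coordinates and coefficients that depend on a parameter $\tau$.

Let $P$ be a finite Boolean combination of conditions $g(\operatorname{Re} y, \operatorname{Im} y) > 0$, where the $g$ are linear forms in $2N$ variables with coefficients in $\K$. For large $\tau$, it defines a set $P_\tau \subseteq \C^N$. Let $B \in \C^{N \times q}$ with $q \leq 2N$. For $\eta \in \R^N$, put
\[ \delta_\tau(\eta) := \inf\big( \{1\} \cup \{ |u| \mid u \in \R^q, \ |u| < 1, \ \exp(\eta + Bu) \in P_\tau \} \big), \qquad \delta(\eta) := \lim_{\tau \to \infty} \delta_\tau(\eta), \]
and consider the cone
\[ E := \big\{ a \in \R^N \mid \lim_{t \to \infty} \delta(ta) = 0 \big\}. \]
The limits exist because the functions are bounded and definable in $\R_{\mathrm{an},\exp}$.

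\begin{prop}\label{Prop_Core}
Whether $a \in E$ depends only on the signs of $m \cdot a$ for the vectors $m \in \Z^N$ with $\sum_j m_j = 0$ and $|m|_1 \leq 2d(N)$.
\end{prop}

\begin{proof}
Triangulating over the ordered field $\K$, we write $P$ as a finite union of relatively open simplicial cones. The function $\delta$ of a union is the minimum of the functions of its parts, so $E$ is the union of the corresponding cones. We may therefore assume that
\[ P = \{ g_1 > 0, \dots, g_p > 0, \ g_{p+1} = \dots = g_{2N} = 0 \}. \]
Put $K := 2^{N/2} K_1$. The main part of the proof is the following statement.

\medskip
\noindent\textbf{Claim.} \emph{Let $H \subseteq \R^N$ be a rational subspace and $a \in H$. If $1_E$ is not constant on any neighborhood of $a$ in $H$, then $a$ lies in a rational subspace $H' \subsetneq H$ with $\hgt(H') \leq K \hgt(H)$.}
\medskip

If $a = 0$, we take $H' = 0$. So let $a \neq 0$. Since $E$ is a cone, $r := \dim H \geq 2$.

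\medskip
\emph{Step 1: boundary points along $a$.} Choose $a_\nu \to a$ in $H$ with $1_E(a_\nu) \neq 1_E(a)$. Exactly one of $\lim_t \delta(ta)$ and $\lim_t \delta(ta_\nu)$ is zero. Choose $\rho_\nu > 0$ smaller than the other limit, than $1/\nu$, and than $\rho_0$. Let
\[ Z_\nu := \{ \eta \in H \mid \delta(\eta) < \rho_\nu \}. \]
For large $t$, exactly one of $ta$ and $ta_\nu$ lies in $Z_\nu$. So there is a least $\lambda(t) \in [0,t]$ such that
\[ \gamma(t) := ta + \lambda(t)(a_\nu - a) \]
lies on the boundary of $Z_\nu$ in $H$. The function $\lambda$ is definable, so $\lambda'$ has a limit at infinity. This limit lies in $[0,1]$, because $0 \leq \lambda(t) \leq t$. Choose $t_\nu$ such that $|\lambda'| \leq 2$ on $[t_\nu, \infty)$. The boundary points $\eta_{\nu,j} := \gamma(t_\nu + j)$ satisfy
\begin{equation}\label{Eq_Progression}
|\eta_{\nu,j} - \eta_{\nu,0} - ja| \leq 2j\,|a_\nu - a|, \qquad j = 0, \dots, \nu.
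\end{equation}

\medskip
\emph{Step 2: approximation by critical points.} We use a perturbation of the kind familiar from the critical point method \cite{BPR}. Fix $\nu$. For $j = 0, \dots, \nu$, choose $\eta_j^+ \in Z_\nu$ and $\eta_j^- \in H \setminus Z_\nu$ at distance less than $1/\nu$ from $\eta_{\nu,j}$. Then fix $\rho < \rho_\nu$ close to $\rho_\nu$, and a large $\tau$, such that
\[ \delta_\tau(\eta_j^+) < \rho < \delta_\tau(\eta_j^-) \qquad \text{for all } j. \]
We evaluate the forms $g_i$ at this $\tau$ and at $y = \exp(\eta + Bu)$, and regard them as real functions on $H \times \R^q$. With $z = \exp(\eta)$, they are linear combinations of the functions $z_j e^{(Bu)_j}$ and $z_j e^{(\overline{B}u)_j}$. Define
\[ \Omega := \{ |u| < \rho, \ g_1 > 0, \dots, g_p > 0 \}, \qquad G := (\rho^2 - u \cdot u)\, g_1 \cdots g_p, \qquad Q := \sum_{i > p} g_i^2. \]
The function $G$ is positive on $\Omega$ and vanishes on its boundary.

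For some $\varepsilon > 0$, the fiber of $\Omega$ over each $\eta_j^+$ contains a point with $Q = 0$ and $G > 3\varepsilon$. On the fiber over $\eta_j^-$ we have $Q > 0$, and the part of this fiber where $G \geq \varepsilon$ is compact. Hence, for a large constant $M$, the function $\Phi := G - MQ$ is less than $\varepsilon$ on the fibers of $\Omega$ over all $\eta_j^-$.

By Sard's theorem, the map
\[ (\Phi - u \cdot \partial_u \Phi, \ \partial_u \Phi) \colon H \times \R^q \to \R \times \R^q \]
has a regular value $(b_0, b)$ so close to $(2\varepsilon, 0)$ that $\varepsilon < b_0 + b \cdot u < 3\varepsilon$ for $|u| \leq \rho$. Put
\[ \Psi := \Phi - b_0 - b \cdot u. \]
The map above equals $(b_0, b) + (\Psi - u \cdot \partial_u \Psi, \partial_u \Psi)$. So the Jacobian of the system \eqref{Eq_Crit} has rank $q+1$ at each of its solutions in $H \times \R^q$.

Since $\Psi < 0$ on the boundary of $\Omega$, the set $\Omega \cap \{\Psi \geq 0\}$ is closed. As $u$ is bounded on it, its projection $Z$ to $H$ is closed too. The set $Z$ contains $\eta_j^+$ and does not contain $\eta_j^-$, so the segment between them contains a boundary point $\eta'_{\nu,j} \in Z$. On the fiber of $\Omega$ over $\eta'_{\nu,j}$ we have $\Psi \leq 0$, since otherwise $\eta'_{\nu,j}$ would be an interior point of $Z$. Thus $\Psi$ attains the maximum $0$ on this open fiber, at a point $u_{\nu,j}$, and $(\eta'_{\nu,j}, u_{\nu,j})$ solves \eqref{Eq_Crit}.

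We apply Lemma \ref{Lemma_Count} to the holomorphic extension of $\Psi$. It gives a closed analytic set $W_\nu \subseteq T_H \times \{|u| < \rho_0\}$ of pure dimension $r-1$, with at most $K_1 \hgt(H)$ sheets, such that
\begin{equation}\label{Eq_Points}
(\exp(\eta'_{\nu,j}), u_{\nu,j}) \in W_\nu, \qquad |\eta'_{\nu,j} - \eta_{\nu,j}| < 1/\nu, \qquad |u_{\nu,j}| < \rho_\nu.
\end{equation}

\medskip
\emph{Step 3: passing to the limit.} Replace $W_\nu$ by its image under
\[ (z,u) \mapsto \big( \exp(-\eta_{\nu,0}) \ast z, \ u/\sqrt{\rho_\nu} \big). \]
By \eqref{Eq_Progression} and \eqref{Eq_Points}, the new sets satisfy the hypotheses of Lemma \ref{Lemma_Limit}, with $\ell = r-1$, $R_\nu = \rho_0/\sqrt{\rho_\nu}$ and at most $K_1\hgt(H)$ sheets. This proves the Claim.

\medskip
\emph{Step 4: iteration.} Let $a \in \R^N$ with $a_N = 0$, and let $m^{(1)}$ be the last unit vector. Suppose that we have linearly independent vectors $m^{(1)}, \dots, m^{(i)} \in \Z^N$ orthogonal to $a$, and let $H$ be their orthogonal complement. If $1_E$ is constant near $a$ in $H$, we stop. Otherwise, the Claim and Lemma \ref{Lemma_Lattice}(ii) give $m^{(i+1)} \in \Z^N$ orthogonal to $a$ whose projection to $H$ is non-zero and has length at most $\sqrt{N}K$.

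The process stops with at most $N$ vectors, and their Gram--Schmidt vectors have length at most $\sqrt{N}K$. By subtracting from each $m^{(i)}$ an integer combination of the earlier ones, we make all Gram--Schmidt coefficients at most $\frac12$ in absolute value. Then $|m^{(i)}| \leq NK$, and so
\[ |m^{(i)}|_1 \leq N^{3/2} 2^{N/2} (N+1)^N K_0 \leq (8N)^N K_0 \leq d(N). \]
For $i \geq 2$, we now add a multiple of $m^{(1)}$ to make the coordinate sum of $m^{(i)}$ zero. This at most doubles its $1$-norm. We have shown that $1_E$ is constant near $a$ in a subspace $H(a) \ni a$ which is defined by the vanishing of the last coordinate and by orthogonality to some of the vectors $m$ in the statement.

Finally, let $a'$ and $a''$ give the same signs on all these vectors $m$. Since $P_\tau$ is a cone, $E$ is invariant under adding multiples of $(1, \dots, 1)$, and we may assume $a'_N = a''_N = 0$. Every point $a$ of the segment $[a', a'']$ gives the same signs, so $H(a)$ contains the whole segment. Hence $1_E$ is locally constant on the segment, and $1_E(a') = 1_E(a'')$.
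\end{proof}

We say that $S \subseteq \R^n_{>0}$ is \emph{supported on $A$} if it is a finite Boolean combination of sets $\{f < 0\}$ with $\sigma(f) \subseteq A$. This includes equations and weak inequalities. If the coefficients are taken in $\K$, we obtain a family of sets $S_\tau$, and we call
\[ S_\infty := \big\{ x \in \R^n_{>0} \mid \lim_{\tau \to \infty} \dist(\Log x, \Log S_\tau) = 0 \big\} \]
a \emph{limit set supported on $A$}. Both kinds of sets are definable in $\R_{\mathrm{an}}^{\R}$. The \emph{initial degeneration} of a set $S$ in direction $w$ (cf.\ \cite{BT}) is
\[ \ini_w(S) := \big\{ x \in \R^n_{>0} \mid \lim_{t \to \infty} \dist(\Log x + tw, \Log S) = 0 \big\}. \]

\begin{thm}\label{Thm_Main}
Let $A \subseteq \R^n$ have $N$ elements, and let $d = d(N)$ and $h_w$ be as in \eqref{Eq_d} and \eqref{Eq_Exact}. Let $S \neq \emptyset$ be a set, or a limit set, supported on $A$. Then:
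\begin{itemize}
\item[(i)] $\ini_w(S)$ depends only on the cell of $\F_d(A)$ that contains $w$;
\item[(ii)] $w \in \Trop(S)$ if and only if $\inf_S h_w = 0$;
\item[(iii)] $\Trop(S)$ is a union of cones of $\F_d(A)$.
\end{itemize}
\end{thm}

\begin{proof}
The statements do not change if $S$ is replaced by its closure in $\R^n_{>0}$, which is the limit set of a constant family. So let $S = S_\infty$.

To prove (i), fix $x \in \R^n_{>0}$. For $\xi \in \R^n$, write $\iota(\xi) := (\mu \cdot \xi)_{\mu \in A} \in \R^N$. Let $B$ be the matrix of the restriction of $\iota$ to the linear span of $A$, in an orthonormal basis. In the description of $S_\tau$, replace each signomial with coefficients $c_\mu$ by the linear form $\sum_\mu c_\mu x^\mu \operatorname{Re} y_\mu$ in $y$, and call the result $P$. Since $\Log S_\tau$ is invariant under translation by $A^\perp$, we have
\[ \delta_\tau(\iota(\xi)) = \min\{ 1, \dist(\Log x + \xi, \Log S_\tau) \}. \]
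These functions of $\xi$ are $1$-Lipschitz and converge pointwise. Their limit vanishes exactly when $\Log x + \xi \in \Log S$. Wherever the limit is less than $1$, nearest points in the closures of the $\Log S_\tau$ have a convergent subsequence, whose limit lies in $\Log S$. It follows that
\[ \delta(\iota(\xi)) = \min\{ 1, \dist(\Log x + \xi, \Log S) \}. \]
So $x \in \ini_w(S)$ if and only if $\iota(w) \in E$. Now (i) follows from Proposition \ref{Prop_Core} and \eqref{Eq_Sumset}.

\medskip

For (ii), let $w \in \Trop(S)$ and take $x_\nu$ as in \eqref{Eq_Seq}. Then $x_\nu^\alpha \to 0$ whenever $\alpha \cdot w < 0$, so $h_w(x_\nu) \to 0$.

Conversely, let $\inf_S h_w = 0$. By definable choice, there is a curve $x(t) \in S$, definable in $\R_{\mathrm{an}}^{\R}$, with $h_w(x(t)) < 1/t$. It has the form $x(t) = t^v \ast (c + o(1))$ with $v \in \R^n$ and $c \in \R^n_{>0}$. Thus $c \in \ini_v(S)$. Since every term of $h_w$ tends to zero along the curve,
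\[ \alpha \cdot w < 0 \quad \Longrightarrow \quad \alpha \cdot v < 0 \qquad \text{for } \alpha \in dA - dA. \]
As $dA - dA$ is symmetric about the origin, $w + \varepsilon v$ lies in the cell of $v$ for every $\varepsilon > 0$. By (i), $\ini_{w + \varepsilon v}(S) \neq \emptyset$, so $w + \varepsilon v \in \Trop(S)$ by \eqref{Eq_Seq}. Since $\Trop(S)$ is closed, it contains $w$.

\medskip

The signomial $h_w$ depends only on the cell of $w$. By (ii), the closed set $\Trop(S)$ is a union of cells, which gives (iii).
\end{proof}

\begin{cor}\label{Cor_Basis}
Let $S \neq \emptyset$ be supported on $A$. Choose one vector $w$ in each cell of $\F_d(A)$, and put $\varepsilon_w := \inf_S h_w$. Then the signomials $\varepsilon_w - h_w$ are nonpositive on $S$, and
\[ \Trop(S) = \bigcap_{w \colon \varepsilon_w > 0} \mathcal{N}^-_{\varepsilon_w - h_w}. \]
The number of cells is $2^{O(nN^3)}$. If $S$ is given by polynomials with real algebraic coefficients, then these inequalities can be computed.
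\end{cor}

\begin{proof}
Let $\varepsilon_w > 0$. The complement of $\mathcal{N}^-_{\varepsilon_w - h_w}$ consists of the vectors $v$ with $\alpha \cdot v < 0$ for all $\alpha \in \sigma(h_w)$. For such $v$ we have $h_v \geq h_w \geq \varepsilon_w$ on $S$, so $v \notin \Trop(S)$. This complement contains the cell of $w$, and the equality follows from Theorem \ref{Thm_Main}(ii).

By \eqref{Eq_Sumset}, the fan is cut out by $s \leq (2d+1)^N$ hyperplanes, so it has at most $(2s+1)^n$ cells. For polynomials, the cells can be listed by linear programming, and each $\varepsilon_w$ can be computed by quantifier elimination \cite{BPR}. Multiplying $\varepsilon_w - h_w$ by a suitable monomial makes it a polynomial and does not change its negative normal cone.
\end{proof}

\begin{cor}\label{Cor_Complex}
Let $V \subseteq (\C^*)^n$ be the zero set of complex Laurent polynomials with exponent vectors in a set $A \subseteq \Z^n$ of cardinality $N$. Then the tropical variety of $V$ is a union of cones of $\F_{d(N)}(A)$.
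\end{cor}

\begin{proof}
We may assume $V \neq \emptyset$. The tropical variety of $V$ is $\Trop(S)$, where $S$ is the image of $V$ under the coordinate-wise absolute value \cite{Bergman, MS}. For $x \in (\C^*)^n$, let $E_x$ be the set of $w$ such that $x \ast \exp(tw + u(t)) \in V$ for all large $t$, for some $u(t) \to 0$ in $\C^n$. Then $E_x \subseteq \Trop(S)$. We may restrict $u(t)$ to the complex span of $A$, which has real dimension at most $2N$. The equations of $V$ are linear in the monomials, so Proposition \ref{Prop_Core} shows that $E_x$ is a union of cells.

If $\inf_S h_w = 0$, there is a semi-algebraic curve $t^v \ast (c + o(1))$ in $V$, with $c \in (\C^*)^n$, on whose absolute values $h_w$ tends to zero. Then $v \in E_c$. As in the proof of Theorem \ref{Thm_Main}(ii), we get $w + \varepsilon v \in E_c$ for all $\varepsilon > 0$, and so $w \in \Trop(S)$. The converse follows from \eqref{Eq_Seq}. Thus \eqref{Eq_Exact} holds for $S$, and the statement follows.
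\end{proof}

Now let $S_\K \subseteq \K^n_{>0}$ be a Boolean combination of signomial inequalities with coefficients in $\K$ and exponent vectors in $A$. The coefficients may be, for instance, convergent real Puiseux series in $1/\tau$. The tropicalization
\[ \Trop(S_\K) := \big\{ \lim_{\tau \to \infty} \Log_\tau x(\tau) \mid x \in S_\K \big\} \]
is a finite union of closed polyhedra \cite[Theorem A]{BT}. So near each of its points $w$, it coincides with $w + C_w$ for a closed cone $C_w$.

\begin{cor}\label{Cor_Valued}
For every $w \in \Trop(S_\K)$, the cone $C_w$ is a union of cones of $\F_{d(N)}(A)$.
\end{cor}

\begin{proof}
After substituting $\tau^w \ast x$ for $x$, we may assume $w = 0$. Then $S_\infty \neq \emptyset$, and by Theorem \ref{Thm_Main} it suffices to prove $C_0 = \Trop(S_\infty)$. For $v \in \R^n$ and real $\kappa > 0$, consider
\[ I := \{ s \in \K_{>1} \mid \text{there is } x \in S_\K \text{ with } s^{v_i - \kappa} < x_i < s^{v_i + \kappa} \text{ for all } i \}. \]
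By o-minimality, $I$ is a finite union of points and intervals. Each endpoint is bounded by a real number or exceeds a positive power of $\tau$. Hence there are real numbers $s_0 > 1$ and $\varepsilon_0 > 0$ such that the interval $(s_0, \tau^{\varepsilon_0})$ is contained in $I$ or disjoint from $I$.

If $v \in \Trop(S_\infty)$, then $I$ contains arbitrarily large real numbers, and therefore $\tau^\varepsilon$ for all small $\varepsilon > 0$. So $C_0$ meets $v + [-\kappa, \kappa]^n$. If $v \in C_0$, then $I$ contains $\tau^\varepsilon$ for all small $\varepsilon > 0$, and therefore all large real numbers $s$. So $\Log_s(S_\infty)$ meets $v + [-\kappa, \kappa]^n$ for these $s$. Letting $\kappa \to 0$ gives both inclusions.
\end{proof}

We return to $S(\mathbf{f})$ with real coefficients, and show that generically the faces of the Newton polytopes suffice. We fix the supports of $f_1, \dots, f_k$ and identify $\mathbf{f}$ with its vector of coefficients. For $|\varepsilon| < 1$, let $\mathbf{f}^\varepsilon$ be obtained by replacing every coefficient $c$ with $c - \varepsilon|c|$. The proof below uses a standard compactness argument; compare the criteria for stable compactness in \cite{PP}.

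\begin{thm}\label{Thm_Generic}
Let $\mathbf{f} = (f_1, \dots, f_k)$ be a tuple of non-zero signomials on $\R^n_{>0}$.
\begin{itemize}
\item[(i)] We have $\Sigma(\mathbf{f}) \subseteq \Trop(S(\mathbf{f})) \subseteq \Sh(\mathbf{f}) \subseteq \bigcap_{i=1}^k \mathcal{N}^-_{f_i}$.
\item[(ii)] For all $\mathbf{g}$ close to $\mathbf{f}$, we have $\Sigma(\mathbf{f}) \subseteq \Sigma(\mathbf{g}) \subseteq \Sh(\mathbf{g}) \subseteq \Sh(\mathbf{f})$. For all small $\varepsilon > 0$,
\[ \Trop(S(\mathbf{f}^{-\varepsilon})) = \Sigma(\mathbf{f}), \qquad \Trop(S(\mathbf{f}^{\varepsilon})) = \Sh(\mathbf{f}). \]
\item[(iii)] The equality $\Sigma(\mathbf{f}) = \Trop(S(\mathbf{f})) = \Sh(\mathbf{f})$ holds if and only if $\Trop(S(\mathbf{g}))$ is constant for $\mathbf{g}$ near $\mathbf{f}$. This is the case outside a closed set of coefficients of measure zero.
\end{itemize}
\end{thm}

\begin{proof}
Let $A$ be the union of the supports. We begin with the following observation.
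\begin{itemize}
\item[($\ast$)] If $\mathbf{g}^{(\nu)} \to \mathbf{f}$ and $g_i^{(\nu)}(\exp \xi_\nu) \leq 0$ for all $i$ and $\nu$, then there is $v \in \Sigma_0(\mathbf{f})$ such that $\alpha \cdot v > 0$ for all $\alpha \in A - A$ with $\alpha \cdot \xi_\nu \to +\infty$.
\end{itemize}
Indeed, pass to a subsequence along which every $\alpha \cdot \xi_\nu$ has a limit in $[-\infty, \infty]$. Let $\xi'_\nu$ be the orthogonal projection of $\xi_\nu$ to the span of those $\alpha$ for which the limit is finite. Then $\xi'_\nu$ converges to some $\xi$. Put $v := \xi_{\nu_0} - \xi'_{\nu_0}$ for a large $\nu_0$. The number $\alpha \cdot v$ is positive, zero or negative according as $\lim \alpha \cdot \xi_\nu$ is $+\infty$, finite or $-\infty$. For $\mu \in \sigma(f_{i,v})$, it follows that
\[ e^{-\mu \cdot \xi_\nu} g_i^{(\nu)}(\exp \xi_\nu) \to e^{-\mu \cdot \xi} f_{i,v}(\exp \xi). \]
So $f_{i,v}(\exp \xi) \leq 0$ for all $i$, which proves ($\ast$).

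\medskip

The first inclusion in (i) is part of \eqref{Eq_Telek}. The last one holds because $\Sigma_0(\mathbf{f})$ lies in each of the closed sets $\mathcal{N}^-_{f_i}$. For the middle one, let $w \in \Trop(S(\mathbf{f}))$, take $x_\nu$ as in \eqref{Eq_Seq}, and apply ($\ast$) to $\mathbf{g}^{(\nu)} = \mathbf{f}$ and $\xi_\nu = \Log x_\nu$. Then $\alpha \cdot w > 0$ implies $\alpha \cdot v > 0$. So for every $\varepsilon > 0$, the vector $w + \varepsilon v$ orders $A$ in the same way as $v$ and lies in $\Sigma_0(\mathbf{f})$. Hence $w \in \Sh(\mathbf{f})$.

\medskip

In (ii), we have $\Sigma(\mathbf{f}) \subseteq \Sigma(\mathbf{g})$ because there are finitely many cones and strict inequalities persist under small perturbations. Suppose that $\Sh(\mathbf{g}^{(\nu)}) \not\subseteq \Sh(\mathbf{f})$ for a sequence $\mathbf{g}^{(\nu)} \to \mathbf{f}$. Along a subsequence, one vector $w \notin \Sh(\mathbf{f})$ lies in all $\Sigma_0(\mathbf{g}^{(\nu)})$. Applying ($\ast$) to $g^{(\nu)}_{i,w} \to f_{i,w}$, we find $v$ such that the signomials $(f_{i,w})_v$ are nonpositive at a common point. They equal $f_{i, w + \varepsilon v}$ for small $\varepsilon > 0$. So $w \in \Sh(\mathbf{f})$, a contradiction.

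For $0 < \varepsilon < 1$, the definitions give $\Sigma_0(\mathbf{f}) \subseteq \Sigma(\mathbf{f}^\varepsilon)$ and $\Sigma_0(\mathbf{f}^{-\varepsilon}) \subseteq \Sigma(\mathbf{f})$. Taking closures and using the inclusions just proved, we obtain for small $\varepsilon$
\begin{equation}\label{Eq_Perturbed}
\Sigma(\mathbf{f}^{\varepsilon}) = \Sh(\mathbf{f}^{\varepsilon}) = \Sh(\mathbf{f}), \qquad \Sigma(\mathbf{f}^{-\varepsilon}) = \Sh(\mathbf{f}^{-\varepsilon}) = \Sigma(\mathbf{f}).
\end{equation}
Together with (i), this proves (ii).

\medskip

The equivalence in (iii) follows from (i) and (ii). The set of coefficients with $\Sigma = \Sh$ is open by (ii) and dense by \eqref{Eq_Perturbed}. Its complement is definable and has empty interior, so it has measure zero.
\end{proof}

\begin{ex}
The genericity condition (NB) of \cite{Telek} implies $\Sigma_0(f_i) = \Sigma(f_i)$ for each $i$, and hence $\Sh(\mathbf{f}) \subseteq \bigcap_i \Sigma(f_i)$. Thus Theorem \ref{Thm_Generic}(i) contains \cite[Theorem 3.9 and Corollary 3.10]{Telek}. It is strictly stronger for $k \geq 2$. For $f_1 = x_1 - 1 - x_2$ and $f_2 = 2 - x_1$, we have
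\[ \Trop(S(\mathbf{f})) = \Sh(\mathbf{f}) = \{ 0 \leq w_1 \leq w_2 \}, \]
whereas $\Sigma(f_1) \cap \Sigma(f_2)$ also contains $(0,-1)$.
\end{ex}

\begin{ex}
For $f = x_2^2 - 2x_2 + 1 - 2x_1x_2x_3 + x_1x_2x_3^2 + x_1^2x_2$, all inclusions in \eqref{Eq_Telek} are strict, and $\Trop(S(f)) = \{ w_2 = 0, \ w_1 \leq w_3 \leq 0 \}$ \cite[Example 3.12]{Telek}. The vectors $(0,1,0)$, $(0,0,1)$ and $(1,0,-1)$ are differences of exponent vectors of $f$. So this tropicalization is already a union of cones of $\F_1(\sigma(f))$.
\end{ex}

\begin{ex}\label{Ex_Lower}
In general, sumsets of exponentially large order are necessary. For integers $l \geq 1$ and $s \geq 2$, let $S \subseteq \R^{l+2}_{>0}$ be given by
\[ y < x_1 - 1, \qquad (x_j - 1)^s < x_{j+1} - 1 \quad (1 \leq j < l), \qquad (x_l - 1)^s < z. \]
The monomials are $1$, $y$, $z$ and $x_j^i$ with $1 \leq i \leq s$, so $N = ls + 3$. On $S$ we have $z > y^{s^l}$. Conversely, if $z > y^{s^l}$, then the system has solutions with each $x_j - 1$ arbitrarily close to $y^{s^{j-1}}$. Therefore
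\[ w(c) := (0, \dots, 0, -1, -c) \in \Trop(S) \quad \Longleftrightarrow \quad c \leq s^l. \]
For any $d$ and any $\alpha \in dA - dA$, we have $\alpha \cdot w(c) = -\alpha_y - c\,\alpha_z$, where $\alpha_y$ and $\alpha_z$ are integers and $|\alpha_y| \leq d$. So all $w(c)$ with $c > d$ lie in one cell. Hence $\Trop(S)$ is a union of cones of $\F_d(A)$ only if $d \geq s^l$.

Adding further powers of $x_1$ to $A$ does not affect this argument. Taking $s = 3$, we conclude that for $N \geq 6$ the least number that can replace $d(N)$ in Theorem \ref{Thm_Main} lies between $3^{\lfloor N/3 \rfloor - 1}$ and $2^{8N^2}(16N)^{15N}$.
\end{ex}

\end{document}
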